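\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\Car}{\mathscr{C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{Mtheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A Short Proof that BMO Solvability is Equivalent to the $A_\infty$ Condition in Uniform Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
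Zhao proved that, in a uniform domain with Ahlfors regular boundary, the elliptic measure of a divergence form operator is in $A_\infty(\sigma)$ exactly when the Dirichlet problem is BMO solvable. In that case the Carleson norm of the solution is comparable to the squared BMO norm of the data. We give a short proof of the whole theorem, by comparing both norms with the variance of the data under elliptic measure. The proof needs no square function, non-tangential maximal function, good-$\lambda$ inequality, auxiliary subdomain or boundary comparison principle.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\geq 3$, be a bounded domain and let $L=-\divg(A\nabla)$. Here $A$ is a real measurable matrix, possibly non-symmetric, with $|A(X)|\leq\lambda$ and $A(X)\xi\cdot\xi\geq\lambda^{-1}|\xi|^2$. When all boundary points are regular, the problem
\begin{equation}\tag{D}\label{D}
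Lu=0 \ \text{ in }\Omega,\qquad u=f\ \text{ on }\pO
\end{equation}
has a unique solution $u\in C(\overline\Omega)$ for each $f\in C(\pO)$. It is given by $u(X)=\int f\,d\omega^X$, where the probability measure $\omega^X$ is the elliptic measure with pole $X$. We fix $X_0\in\Omega$ and write $\omega=\omega_L=\omega^{X_0}$, $\sigma=\mathcal H^{n-1}|_{\pO}$ and $\delta(X)=\dist(X,\pO)$.

The problem \eqref{D} is called BMO solvable if the Carleson norm of $\delta|\nabla u|^2\,dX$ is at most a constant times $\|f\|^2_{BMO(\sigma)}$. For the Laplacian this holds in a half space \cite{FS} and in Lipschitz domains \cite{FN}. Dindo\v{s}, Kenig and Pipher \cite{DKP} found that for general $L$ in a Lipschitz domain it characterizes $\omega_L\in A_\infty(\sigma)$. Zhao \cite{Z} extended their theorem as follows.

\begin{Mtheorem}
In a uniform domain with Ahlfors regular boundary, \eqref{D} is BMO solvable if and only if $\omega_L\in A_\infty(\sigma)$. When this is so, the Carleson norm of $\delta|\nabla u|^2\,dX$ is comparable to $\|f\|^2_{BMO(\sigma)}$.
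\end{Mtheorem}

In \cite{DKP} and \cite{Z}, the Carleson estimate is deduced from $L^p$ solvability and from the bound of the square function by the non-tangential maximal function. That bound comes from a good-$\lambda$ argument on sawtooth domains \cite{DJK}. The lower bound for the Carleson norm uses the elliptic measure of a localized subdomain, the boundary comparison principle, and higher integrability of truncated square functions. Hofmann and Le \cite{HL} later showed that BMO solvability implies a weak $A_\infty$ condition without any connectivity. The equivalence was extended to lower dimensional boundaries in \cite{MZ}, again through a square function estimate, and to uniform domains with the capacity density condition in \cite{CDMT}.

Our proof is built on the variance
\[
V(X)=\int_{\pO}|f-u(X)|^2\,d\omega^X ,
\]
which is also the Green potential of $2A\nabla u\cdot\nabla u$. Writing $\Car_\nu(u)$ for the Carleson norm relative to a measure $\nu$ (see \eqref{Cnu}), we show
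\begin{equation}\label{chain}
\|f\|^2_{BMO(\sigma)}\approx\|f\|^2_{BMO(\omega)}\approx\|V\|_\infty\approx\Car_\omega(u)\approx\Car_\sigma(u).
\end{equation}
The two inner comparisons hold for every $L$. To prove them we do not localize the domain: the contribution to $V(X)$ from far away is a small multiple of $\|V\|_\infty$, and is absorbed. The two outer comparisons follow from $A_\infty$ by one symmetric real-variable lemma. We quote only the classical facts (F1)--(F4) of Section~\ref{s:prelim}. The estimates for elliptic measure that we need are all derived from a single comparison, Lemma~\ref{l:key}.

Most of the ingredients have precedents. In the disc, $\|V\|_\infty^{1/2}$ is Garsia's norm (see \cite[Chapter VI]{Ga}, and \cite{Le} for higher dimensions). The Green identity for $V$ is standard \cite[Section 1.5]{K}, and is applied on subdomains in \cite{DKP,Z}. For the Laplacian in NTA domains, the description of $BMO(\omega)$ by Carleson measures is due to Jerison and Kenig \cite[Theorem 9.6]{JK}. It is known that $A_\infty$ preserves BMO \cite{MW} and the Carleson condition \cite{FP}. Lemma~\ref{l:key} merges estimates that go back to \cite{CFMS}, and the use of a small exponent in Lemma~\ref{l:weak} is a known device (compare \cite{DS,Ha}). Section~\ref{s:back} follows the outline of \cite{DKP}, with an oscillation argument close to one in \cite{HL}. Its test function is a continuous variant of that of Jones and Journ\'e \cite{JJ}, so no mollification is required. The contribution here is to obtain both norm inequalities from the global function $V$, which makes the machinery listed above unnecessary.

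Section~\ref{s:def} contains the definitions and the precise statement, and Section~\ref{s:prelim} the estimates for elliptic measure. The two implications are proved in Sections~\ref{s:forward} and~\ref{s:back}, and the lower bound for the Carleson norm in Section~\ref{s:reverse}.

\section{Definitions and the precise statement}\label{s:def}

Put $d=\diam\Omega$. For $Q\in\pO$ and $0<r\leq 2d$ let
\[
\Delta=\Delta(Q,r)=B(Q,r)\cap\pO,\qquad T(\Delta)=B(Q,r)\cap\Omega,\qquad k\Delta=\Delta(Q,kr).
\]
A radius larger than $2d$ is always replaced by $2d$, which changes neither set. For $Y\in\Omega$ let $\hat Y$ be a nearest point of $\pO$, and put
\[
B_Y=B(Y,\delta(Y)/8),\qquad \Delta_Y=B(Y,2\delta(Y))\cap\pO .
\]
Then
\begin{equation}\label{shadow}
\Delta(\hat Y,\delta(Y))\subset\Delta_Y\subset\Delta(\hat Y,3\delta(Y)),\qquad
\Delta_Y\subset3\Delta\ \text{ if } Y\in T(\Delta).
\end{equation}

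\begin{defn}
The domain $\Omega$ is \textbf{uniform} if the following two conditions hold.
\begin{enumerate}
\item[(i)] Each $T(\Delta)$, $\Delta=\Delta(Q,r)$, contains a corkscrew point $X_\Delta$ with $\delta(X_\Delta)\geq c_0r$.
\item[(ii)] Any $X,Y\in\Omega$ are joined by a chain of at most $C\log\Lambda(X,Y)$ balls in $\Omega$, where
\[
\Lambda(X,Y)=2+\frac{|X-Y|}{\min\{\delta(X),\delta(Y)\}}.
\]
Consecutive balls meet, and the diameter of each is comparable to its distance from $\pO$.
\end{enumerate}
The boundary is \textbf{Ahlfors regular} if $\sigma(\Delta(Q,r))\approx r^{n-1}$ for all surface balls.
\end{defn}

If (i) is assumed only for $r<R$, it holds for all $r\leq 2d$ with a smaller $c_0$.

\begin{defn}
We write $\omega\in A_\infty(\sigma)$ if for each $\epsilon>0$ there is $\eta>0$ such that, for all surface balls $\Delta$ and Borel sets $E\subset\Delta$, the inequality $\sigma(E)<\eta\,\sigma(\Delta)$ implies $\omega(E)<\epsilon\,\omega(\Delta)$.
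\end{defn}

For a doubling measure $\nu$ on $\pO$ define
\begin{align}
\|f\|^2_{BMO(\nu)}&=\sup_\Delta\ \inf_{a\in\R}\fint_\Delta|f-a|^2\,d\nu,\nonumber\\
\Car_\nu(u)&=\sup_\Delta\frac1{\nu(\Delta)}\iint_{T(\Delta)}|\nabla u(Y)|^2\,\delta(Y)^{2-n}\,\nu(\Delta_Y)\,dY.\label{Cnu}
\end{align}
By the John--Nirenberg inequality, any other exponent in $[1,\infty)$ gives an equivalent BMO norm. Since $\sigma(\Delta_Y)\approx\delta(Y)^{n-1}$,
\[
\Car_\sigma(u)\approx\sup_\Delta\frac1{\sigma(\Delta)}\iint_{T(\Delta)}|\nabla u|^2\,\delta\,dY ,
\]
which is the usual Carleson norm.

\begin{remark}
Allowing only radii $r<d$, as in \cite{Z}, gives equivalent notions. Indeed, the boundary of the unbounded component of $\R^n\setminus\overline\Omega$ is connected and lies within $d/2$ of every point of $\overline\Omega$. Balls of radius $3d/4$ centered on a $d/10$-net of it therefore cover $\overline\Omega$ and form a connected family, of bounded cardinality, with large overlaps on $\pO$.
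\end{remark}

\begin{Mtheorem}
Let $\Omega\subset\R^n$, $n\geq3$, be a bounded uniform domain with Ahlfors regular boundary, and let $L$ be as in the introduction. Then $\omega_L\in A_\infty(\sigma)$ if and only if there is a constant $C$ such that, for every $f\in C(\pO)$, the solution of \eqref{D} satisfies
\begin{equation}\label{upper}
\Car_\sigma(u)\leq C\|f\|^2_{BMO(\sigma)}.
\end{equation}
If these equivalent conditions hold, there is also a constant $C'$ such that, for every $f\in C(\pO)$,
\begin{equation}\label{lower}
\|f\|^2_{BMO(\sigma)}\leq C'\,\Car_\sigma(u).
\end{equation}
\end{Mtheorem}

Implicit constants depend on $n$, $\lambda$, the uniformity and Ahlfors regularity constants, and $d/\delta(X_0)$. Where $A_\infty$ or \eqref{upper} is assumed, they may also depend on the constants in that assumption. Any other dependence is shown by a subscript.

\section{Preliminaries: elliptic measure and the averaged Green function}\label{s:prelim}

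Besides the maximum principle and the Vitali covering lemma, we use the following classical facts. The first three apply to $L$ and to its transpose $L^*$.

\medskip\noindent\textbf{(F1) Local estimates} \cite[Chapters 3 and 6]{HKM}. Non-negative solutions satisfy Harnack's inequality. A solution $u$ in a ball $B$ of radius $\rho$ satisfies
\[
\osc_{\frac12B}u\lesssim\Big(\rho^{2-n}\iint_B|\nabla u|^2\Big)^{1/2}.
\]
A non-negative subsolution $v$ in $B$ satisfies Caccioppoli's inequality, and $\sup_{\frac12B}v\lesssim_p(\fint_Bv^p)^{1/p}$ for every $p>0$. This includes the extension by zero of a non-negative solution in $B\cap\Omega$ that vanishes continuously on $B\cap\pO$.

\medskip\noindent\textbf{(F2) Decay at the boundary.} All boundary points are regular, and there is $\beta>0$ with the following property. Let $\Delta=\Delta(Q,r)$, $r\leq d$, and let $v\geq0$ be a solution in $T(\Delta)$ that vanishes continuously on $\Delta$. Then for every $p>0$ and $X\in T(\frac12\Delta)$,
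\[
v(X)\lesssim_p\Big(\frac{|X-Q|}r\Big)^\beta\Big(r^{-n}\iint_{T(\Delta)}v^p\Big)^{1/p}.
\]
This is Maz'ya's estimate \cite[Theorem 6.18]{HKM} combined with (F1). It applies because $\sigma|_\Delta$ has mass $\approx r^{n-1}$ and Newtonian potential $O(r)$, so $\Delta$ has capacity $\gtrsim r^{n-2}$.

\medskip\noindent\textbf{(F3) The Green function} \cite{GW,HK}. There is a function $G(X,Y)\geq0$ with $G(X,Y)\lesssim|X-Y|^{2-n}$, and with the reverse inequality when $|X-Y|\leq\delta(X)/2$. Off the diagonal it solves $L$ in $X$ and $L^*$ in $Y$, and it vanishes continuously on $\pO$ in each variable. If $D\subset\Omega$ is a ball, then $g=\fint_DG(Z,\cdot)\,dZ$ lies in $W_0^{1,2}(\Omega)\cap C(\overline\Omega)$, vanishes on $\pO$, and satisfies
\begin{equation}\label{green}
\iint_\Omega A\nabla\varphi\cdot\nabla g=\fint_D\varphi\qquad\text{for all }\varphi\in W_0^{1,2}(\Omega).
\end{equation}

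\medskip\noindent\textbf{(F4) Real variables} \cite{CF,ST}. For a doubling measure on $\pO$, the Hardy--Littlewood maximal operator is of weak type $(1,1)$ and the John--Nirenberg inequality holds. If $\omega$ is doubling and $\omega\in A_\infty(\sigma)$, there are $C$ and $\theta\in(0,1)$ such that
\begin{equation}\label{power}
\frac{\nu(E)}{\nu(\Delta)}\leq C\Big(\frac{\nu'(E)}{\nu'(\Delta)}\Big)^\theta\qquad\text{for all $\Delta$ and all Borel }E\subset\Delta,
\end{equation}
both for $(\nu,\nu')=(\omega,\sigma)$ and for $(\nu,\nu')=(\sigma,\omega)$.

\medskip
Call $v\geq0$ a \emph{Harnack function} if $\sup_Bv\lesssim\inf_Bv$ for all balls $B=B(Y,\delta(Y)/100)$, $Y\in\Omega$. The chain condition then gives an exponent $N$ such that
\begin{equation}\label{harnack}
v(Y)\lesssim\Lambda(X,Y)^N\,v(X)\qquad\text{for all }X,Y\in\Omega .
\end{equation}
Non-negative solutions in $\Omega$ are Harnack functions. Applying (F2) to $Z\mapsto\omega^Z(\pO\setminus\Delta)$ shows that $\omega^{X_{\epsilon\Delta}}(\Delta)\geq1/2$ for a small fixed $\epsilon$. By \eqref{harnack},
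\begin{equation}\label{bourgain}
\omega^{X_\Delta}(\Delta)\approx1 .
\end{equation}

We remove the singularity of $G$ by averaging over the pole:
\[
g_X(Y)=\fint_{B_X}G(Z,Y)\,dZ .
\]
By (F3),
\begin{equation}\label{gsize}
g_X\lesssim\delta(X)^{2-n}\ \text{ in }\Omega,\qquad g_X\approx\delta(X)^{2-n}\ \text{ in }2B_X,
\end{equation}
and $L^*g_X=0$ off $\overline{B_X}$. For a ball $B=B(Y,\delta(Y)/100)$, either $2B$ misses $\overline{B_X}$ or $B\subset2B_X$. Hence $g_X$ is a Harnack function on all of $\Omega$.

\begin{lemma}\label{l:weak}
There is $p>0$ such that, for every Harnack function $v$ and every $\Delta=\Delta(Q,r)$,
\[
\Big(r^{-n}\iint_{T(5\Delta)}v^p\Big)^{1/p}\lesssim v(X_\Delta).
\]
\end{lemma}

\begin{proof}
By \eqref{harnack}, $v\lesssim(r/\delta)^Nv(X_\Delta)$ in $T(5\Delta)$. For $t<r$, Ahlfors regularity lets us cover $T(5\Delta)\cap\{\delta<t\}$ by $O((r/t)^{n-1})$ balls of radius $2t$, so this set has volume $O(tr^{n-1})$. Thus $\iint_{T(5\Delta)}(r/\delta)^{1/2}\lesssim r^n$, and we may take $p=1/(2N)$.
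\end{proof}

\begin{lemma}\label{l:key}
Let $\Delta=\Delta(Q,r)$, $\kappa>0$ and $\delta(X)\geq\kappa r$. For every Borel set $E\subset\Delta$,
\begin{equation}\label{key}
\omega^X(E)\approx_\kappa r^{n-2}\,g_X(X_\Delta)\,\omega^{X_\Delta}(E).
\end{equation}
\end{lemma}

\begin{proof}
Write $h(Z)=\omega^Z(E)$, $g=g_X$, $Y=X_\Delta$ and $B=B(Q,r)$. If $X\in10B$, then \eqref{harnack} and \eqref{gsize} give $h(X)\approx_\kappa h(Y)$ and $g(Y)\approx_\kappa r^{2-n}$, and we are done. So assume $X\notin10B$. Then $B_X$ misses $8B$.

We have $r^{n-2}G(Z,Y)h(Y)\lesssim h(Z)$ for $Z\in\partial B_Y$. By the maximum principle the same holds for all $Z\in\Omega\setminus B_Y$. Averaging over $Z\in B_X$ gives $r^{n-2}g(Y)h(Y)\lesssim h(X)$.

For the opposite bound, note that $h$ and $g$, extended by zero, are subsolutions in $5B\setminus\overline B$ of $L$ and $L^*$ respectively. Apply (F1) on balls of radius $r/4$, and then Lemma~\ref{l:weak}, to get
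\begin{equation}\label{annulus}
h\lesssim h(Y)\quad\text{and}\quad g\lesssim g(Y)\qquad\text{in }4B\setminus\tfrac32B .
\end{equation}
Take a cutoff $\psi$ with $\psi=0$ in $2B$, $\psi=1$ off $3B$ and $|\nabla\psi|\lesssim1/r$. Away from $\overline B$ the function $h$ vanishes continuously on $\pO$ and has finite energy, by Caccioppoli's inequality. So $\psi h\in W_0^{1,2}(\Omega)$, and $\psi g$ is an admissible test function for $Lh=0$. Using \eqref{green},
\begin{align*}
h(X)\approx\fint_{B_X}\psi h
&=\iint_\Omega A\nabla(\psi h)\cdot\nabla g-\iint_\Omega A\nabla h\cdot\nabla(\psi g)\\
&=\iint_{\Omega\cap(3B\setminus2B)}\big(h\,A\nabla\psi\cdot\nabla g-g\,A\nabla h\cdot\nabla\psi\big).
\end{align*}
By the Cauchy--Schwarz and Caccioppoli inequalities and \eqref{annulus}, the last integral is $\lesssim r^{n-2}g(Y)h(Y)$.
\end{proof}

\begin{cor}\label{c:pole}
The measure $\omega$ is doubling. If $\Delta=\Delta(Q,r)$, $X\in T(\Delta)$ and $\delta(X)\geq\kappa r$, then
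\begin{align}
\omega^X(E)&\approx_\kappa\frac{\omega(E)}{\omega(\Delta)}&&\text{for Borel }E\subset\Delta,\label{pole1}\\
g_X(Y)&\approx_\kappa\delta(Y)^{2-n}\,\frac{\omega(\Delta_Y)}{\omega(\Delta)}&&\text{for }Y\in T(\Delta).\label{pole2}
\end{align}
\end{cor}

\begin{proof}
By \eqref{key} and \eqref{bourgain}, a surface ball $\Delta'$ of radius $r'$ satisfies
\begin{equation}\label{cfms}
\omega^Z(\Delta')\approx_\kappa(r')^{n-2}g_Z(X_{\Delta'})\qquad\text{whenever }\delta(Z)\geq\kappa r'.
\end{equation}
For $Z=X_0$ all radii are admissible. Since $g_{X_0}$ is a Harnack function, $\omega$ is doubling. Dividing \eqref{key} by \eqref{cfms}, both with pole $X_0$, gives $\omega(E)/\omega(\Delta)\approx\omega^{X_\Delta}(E)$, and \eqref{pole1} follows from \eqref{harnack}.

Next apply \eqref{cfms}, with $Z=X$, to the two surface balls centered at $\hat Y$ in \eqref{shadow}. With \eqref{harnack} this gives $\omega^X(\Delta_Y)\approx_\kappa\delta(Y)^{n-2}g_X(Y)$. Now \eqref{pole2} follows from \eqref{pole1} for $3\Delta$ and doubling.
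\end{proof}

\section{The $A_\infty$ condition implies the Carleson estimate}\label{s:forward}

Fix $f\in C(\pO)$, let $u$ solve \eqref{D}, and put
\begin{equation}\label{V}
V(X)=\int|f-u(X)|^2\,d\omega^X=\min_{a\in\R}\int|f-a|^2\,d\omega^X .
\end{equation}
The function $V$ is bounded, because $f$ is. It is a Harnack function, being an infimum of non-negative solutions. The $A_\infty$ condition is not used until the end of this section.

\begin{lemma}\label{l:identity}
For almost every $X\in\Omega$,
\begin{equation}\label{identity}
V(X)=2\iint_\Omega G(X,Y)\,A\nabla u\cdot\nabla u\,dY .
\end{equation}
Consequently, for every $X\in\Omega$,
\begin{equation}\label{energy}
V(X)\approx\fint_{B_X}V\approx\iint_\Omega g_X|\nabla u|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $D$ and $g$ be as in (F3), and suppose first that $f$ is Lipschitz. Let $w$ be the solution with data $f^2$. Then $u$ and $w$ lie in $W^{1,2}(\Omega)\cap L^\infty$, and $V=w-u^2\in W_0^{1,2}(\Omega)$. Use \eqref{green}, then test $Lw=0$ with $g$ and $Lu=0$ with $ug$:
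\[
\fint_DV=\iint_\Omega A\nabla(w-u^2)\cdot\nabla g=-2\iint_\Omega u\,A\nabla u\cdot\nabla g=2\iint_\Omega g\,A\nabla u\cdot\nabla u .
\]
For continuous $f$, take Lipschitz functions $f_k\to f$ uniformly, with solutions $u_k$. The equality of the two ends, applied to $f_k-f_l$, shows that $\nabla u_k$ is Cauchy in $L^2(g\,dY)$. Its limit is $\nabla u$ by Caccioppoli's inequality, so that equality holds for $f$ too. Thus the two sides of \eqref{identity} have the same average on every ball $D\subset\Omega$.
\end{proof}

\begin{prop}\label{p:var}
We have $\Car_\omega(u)\lesssim\|V\|_\infty\approx\|f\|^2_{BMO(\omega)}$.
\end{prop}

\begin{proof}
Apply Corollary~\ref{c:pole} with $X=X_\Delta$. By \eqref{pole2} and \eqref{energy},
\[
\frac1{\omega(\Delta)}\iint_{T(\Delta)}|\nabla u|^2\delta^{2-n}\omega(\Delta_Y)\,dY\lesssim\iint_\Omega g_{X_\Delta}|\nabla u|^2\lesssim V(X_\Delta),
\]
and by \eqref{pole1},
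\begin{equation}\label{osc}
\fint_\Delta|f-u(X_\Delta)|^2\,d\omega\lesssim V(X_\Delta).
\end{equation}
So $\Car_\omega(u)$ and $\|f\|^2_{BMO(\omega)}$ are both $\lesssim\|V\|_\infty$.

It remains to bound $V$. Fix $X\in\Omega$ and a large constant $K$. Put $\Delta=\Delta(\hat X,K\delta(X))$ and $a=\fint_\Delta f\,d\omega$. By \eqref{V},
\[
V(X)\leq\int_\Delta|f-a|^2\,d\omega^X+h(X),\qquad h(Z)=\int_{\pO\setminus\Delta}|f-a|^2\,d\omega^Z .
\]
The first term is at most $C_K\|f\|^2_{BMO(\omega)}$, by \eqref{pole1} with $\kappa=1/K$. If $K\delta(X)>d$, then $h=0$. Otherwise $h$ is a non-negative solution that vanishes continuously on $\Delta$, so (F2) and Lemma~\ref{l:weak} give $h(X)\lesssim K^{-\beta}h(X_\Delta)$. By Jensen's inequality and \eqref{osc},
\[
h(X_\Delta)\leq\int|f-a|^2\,d\omega^{X_\Delta}=V(X_\Delta)+|u(X_\Delta)-a|^2\lesssim V(X_\Delta).
\]
Therefore
\[
\|V\|_\infty\leq C_K\|f\|^2_{BMO(\omega)}+CK^{-\beta}\|V\|_\infty ,
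\]
with $C$ independent of $K$. Choose $K$ so that $CK^{-\beta}\leq1/2$ and absorb the last term, which is finite.
\end{proof}

\begin{lemma}\label{l:transfer}
If $\nu$ and $\nu'$ are doubling measures on $\pO$ satisfying \eqref{power}, then
\[
\|f\|_{BMO(\nu)}\lesssim\|f\|_{BMO(\nu')}\qquad\text{and}\qquad\Car_\nu(u)\lesssim\Car_{\nu'}(u),
\]
with constants depending only on the doubling constants and those in \eqref{power}.
\end{lemma}

\begin{proof}
Fix $\Delta$ and let $a=\fint_\Delta f\,d\nu'$. The John--Nirenberg inequality for $\nu'$ and \eqref{power} give
\[
\nu\big(\{y\in\Delta:|f(y)-a|>t\|f\|_{BMO(\nu')}\}\big)\lesssim e^{-c\theta t}\,\nu(\Delta).
\]
Integrating in $t$ proves the first inequality.

For the second, assume $\Car_{\nu'}(u)<\infty$. Multiplying the measures by constants changes neither \eqref{power} nor the Carleson norms, so we may take $\nu(3\Delta)=\nu'(3\Delta)=1$. Put
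\[
d\mu=|\nabla u|^2\delta^{2-n}\nu'(\Delta_Y)\,dY,\qquad H_t=\{Y\in T(\Delta):\nu(\Delta_Y)>t\,\nu'(\Delta_Y)\}.
\]
Vitali's lemma gives points $Y_i\in H_t$ such that the balls $B(Y_i,2\delta(Y_i))$ are disjoint and the balls $B(\hat Y_i,11\delta(Y_i))$ cover $H_t$. Let $E=\bigcup_i\Delta_{Y_i}$, a disjoint union contained in $3\Delta$. By the definition of $\Car_{\nu'}$ and doubling,
\[
\mu(H_t)\lesssim\Car_{\nu'}(u)\sum_i\nu'(\Delta_{Y_i})=\Car_{\nu'}(u)\,\nu'(E).
\]
Also $t\,\nu'(E)\leq\nu(E)\leq C\nu'(E)^\theta$, so $\nu'(E)\lesssim\min\{1,t^{-1/(1-\theta)}\}$. This bound is integrable on $(0,\infty)$, and $\nu(\Delta)\approx1$. Hence
\[
\iint_{T(\Delta)}|\nabla u|^2\delta^{2-n}\nu(\Delta_Y)\,dY=\int_0^\infty\mu(H_t)\,dt\lesssim\Car_{\nu'}(u)\,\nu(\Delta).\qedhere
\]
\end{proof}

Now suppose $\omega\in A_\infty(\sigma)$. Since $\omega$ is doubling, (F4) lets us apply Lemma~\ref{l:transfer} to $\omega$ and $\sigma$ in either order. Together with Proposition~\ref{p:var}, this gives
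\[
\Car_\sigma(u)\lesssim\Car_\omega(u)\lesssim\|f\|^2_{BMO(\omega)}\lesssim\|f\|^2_{BMO(\sigma)},
\]
which is \eqref{upper}.

\section{The Carleson estimate implies the $A_\infty$ condition}\label{s:back}

\subsection{Averages of the boundary data}

\begin{lemma}\label{l:avg}
There is a constant $K$ with the following property. If $\Delta=\Delta(Q,r)$, $r\leq d/K$, and $f\geq0$ is continuous and vanishes off $\Delta$, then
\[
\fint_\Delta f\,d\omega\lesssim\Car_\sigma(u)^{1/2}.
\]
\end{lemma}

\begin{proof}
Take $K\geq1/c_0$ and $X=X_{K\Delta}$, so that $\delta(X)\geq c_0Kr\geq r$. Lemma~\ref{l:key} with $\kappa=1$ and \eqref{gsize} give
\[
u(X)\lesssim r^{n-2}g_X(X_\Delta)\,u(X_\Delta)\lesssim K^{2-n}u(X_\Delta).
\]
Fix $K$ so large that $u(X)\leq u(X_\Delta)/2$. For every $Z\in\Omega$ we have $2B_Z\subset B(\hat Z,2\delta(Z))$, so by (F1)
\[
\osc_{B_Z}u\lesssim\Big(\delta(Z)^{1-n}\iint_{2B_Z}|\nabla u|^2\delta\Big)^{1/2}\lesssim\Car_\sigma(u)^{1/2}.
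\]
A bounded number of balls $B_Z$ form a chain from $X_\Delta$ to $X$. Hence, by \eqref{pole1},
\[
\fint_\Delta f\,d\omega\approx u(X_\Delta)\leq2\big(u(X_\Delta)-u(X)\big)\lesssim\Car_\sigma(u)^{1/2}.\qedhere
\]
\end{proof}

\subsection{A continuous test function}

The function below is the logarithm of a maximal function, as in \cite{JJ}, and the BMO bound is the argument of Coifman and Rochberg \cite{CR}. Omitting the small radii makes it continuous.

\begin{lemma}\label{l:test}
Let $\Delta=\Delta(Q,r)$, and let $E\subset\Delta$ be compact and non-empty, with $\sigma(E)<\eta\,\sigma(\Delta)$. There is a continuous $f\geq0$, vanishing off $3\Delta$, such that $\|f\|_{BMO(\sigma)}\lesssim1$ and $f\geq\log(c/\eta)$ on $E$. Here $c>0$ depends only on $n$ and the Ahlfors regularity constants.
\end{lemma}

\begin{proof}
Choose $t\in(0,r)$ so small that $U=\{y\in\pO:\dist(y,E)<t\}$ satisfies $\sigma(U)<\eta\,\sigma(\Delta)$. Define
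\[
m(y)=\sup_{s\geq t}s^{1-n}\,\sigma(U\cap B(y,s)),\qquad y\in\pO .
\]
This function is bounded above and bounded away from zero. It is continuous, since $m(y)\leq(1+|y-y'|/t)^{n-1}m(y')$. Taking $s=t$ shows that $m\geq c_1$ on $E$. Since $U\subset2\Delta$, only radii $s>r$ contribute off $3\Delta$, so $m\leq C_1\eta$ there. Thus $f=\log^+(m/(C_1\eta))$ has the stated properties, provided that $\|\log m\|_{BMO(\sigma)}\lesssim1$.

To check this, let $D=\Delta(z,\rho)$ and $a=\inf_Dm$. If $y,y'\in D$ and $s\geq\rho$, then $B(y,s)\subset B(y',3s)$. So the radii $s\geq\max\{t,\rho\}$ contribute at most $3^{n-1}a$ to $m(y)$. There are other radii only if $\rho>t$. They contribute at most a constant times the Hardy--Littlewood maximal function of $\chi_{U\cap2D}$ at $y$. In that case $\sigma(U\cap2D)\leq(3\rho)^{n-1}a$, because $2D\subset B(y',3\rho)$ for every $y'\in D$. The weak type inequality now gives
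\[
\sigma(\{y\in D:m(y)>\tau a\})\lesssim\sigma(D)/\tau\qquad\text{for }\tau>3^{n-1}.
\]
As $m\geq a$ on $D$, it follows that $\fint_D|\log m-\log a|^2\,d\sigma\lesssim1$.
\end{proof}

\subsection{Conclusion}

Assume \eqref{upper}. Let $\Delta$ have radius $r\leq r_0=d/(3K)$, with $K$ as in Lemma~\ref{l:avg}, and let $E$ and $f$ be as in Lemma~\ref{l:test}, with $\eta<c$. By Lemma~\ref{l:avg} for $3\Delta$, \eqref{upper} and doubling,
\[
\omega(E)\log\frac c\eta\leq\int_{3\Delta}f\,d\omega\lesssim\omega(3\Delta)\,\|f\|_{BMO(\sigma)}\lesssim\omega(\Delta).
\]
By inner regularity of $\omega$, the bound $\omega(E)\lesssim\omega(\Delta)/\log(c/\eta)$ holds for every Borel set $E\subset\Delta$ with $\sigma(E)<\eta\,\sigma(\Delta)$.

If $r>r_0$, cover $\pO$ by a bounded number of surface balls $\Delta_i$ of radius $r_0$. Then $\sigma(\Delta_i)\approx\sigma(\Delta)$ and $\omega(\Delta_i)\approx\omega(\Delta)$. Applying the previous case to each $E\cap\Delta_i$ and summing gives the same bound with a smaller $c$. Hence $\omega\in A_\infty(\sigma)$.

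\section{The reverse inequality}\label{s:reverse}

Let $f$, $u$ and $V$ be as in Section~\ref{s:forward}. One inequality in \eqref{chain} is still missing. It follows by the same absorption as before, and holds for every $L$.

\begin{prop}\label{p:rev}
We have $\|V\|_\infty\lesssim\Car_\omega(u)$.
\end{prop}

\begin{proof}
Fix $X\in\Omega$ and a large constant $K$, and put $r=K\delta(X)$ and $\Delta=\Delta(\hat X,r)$. By \eqref{energy},
\[
V(X)\lesssim\iint_{T(\Delta)}g_X|\nabla u|^2+\iint_{\Omega\setminus T(\Delta)}g_X|\nabla u|^2 .
\]
The first integral is at most $C_K\Car_\omega(u)$, by \eqref{pole2} with $\kappa=1/K$. The second vanishes if $r>d$. Otherwise, for $Y\in\Omega\setminus T(\Delta)$, apply (F2) with $p=1$ to $G(\cdot,Y)$ and average over $B_X\subset B(\hat X,2r/K)$:
\[
g_X(Y)\lesssim K^{-\beta}r^{-n}\iint_{T(\Delta)}G(Z,Y)\,dZ .
\]
By Tonelli's theorem and \eqref{identity},
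\[
\iint_{\Omega\setminus T(\Delta)}g_X|\nabla u|^2\lesssim K^{-\beta}r^{-n}\iint_{T(\Delta)}V(Z)\,dZ\lesssim K^{-\beta}\|V\|_\infty .
\]
Thus $\|V\|_\infty\leq C_K\Car_\omega(u)+CK^{-\beta}\|V\|_\infty$ with $C$ independent of $K$, and the last term is absorbed for large $K$.
\end{proof}

If $\omega\in A_\infty(\sigma)$, then Lemma~\ref{l:transfer} and Propositions~\ref{p:var} and~\ref{p:rev} give
\[
\|f\|^2_{BMO(\sigma)}\lesssim\|f\|^2_{BMO(\omega)}\lesssim\|V\|_\infty\lesssim\Car_\omega(u)\lesssim\Car_\sigma(u).
\]
This is \eqref{lower}, and the proof of the Main Theorem is complete.

\begin{thebibliography}{CDMT}\small

\bibitem[CFMS]{CFMS} L. Caffarelli, E. Fabes, S. Mortola and S. Salsa, \emph{Boundary behavior of nonnegative solutions of elliptic operators in divergence form}, Indiana Univ. Math. J. 30 (1981), 621--640.

\bibitem[CDMT]{CDMT} M. Cao, \'O. Dom\'inguez, J. M. Martell and P. Tradacete, \emph{On the $A_\infty$ condition for elliptic operators in 1-sided NTA domains satisfying the capacity density condition}, arXiv:2101.06064.

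\bibitem[CF]{CF} R. Coifman and C. Fefferman, \emph{Weighted norm inequalities for maximal functions and singular integrals}, Studia Math. 51 (1974), 241--250.

\bibitem[CR]{CR} R. Coifman and R. Rochberg, \emph{Another characterization of BMO}, Proc. Amer. Math. Soc. 79 (1980), 249--254.

\bibitem[DJK]{DJK} B. Dahlberg, D. Jerison and C. Kenig, \emph{Area integral estimates for elliptic differential operators with nonsmooth coefficients}, Ark. Mat. 22 (1984), 97--108.

\bibitem[DS]{DS} D. De Silva and O. Savin, \emph{On the parabolic boundary Harnack principle}, arXiv:2105.05692.

\bibitem[DKP]{DKP} M. Dindo\v{s}, C. Kenig and J. Pipher, \emph{BMO solvability and the $A_\infty$ condition for elliptic operators}, J. Geom. Anal. 21 (2011), 78--95.

\bibitem[FN]{FN} E. Fabes and U. Neri, \emph{Dirichlet problem in Lipschitz domains with BMO data}, Proc. Amer. Math. Soc. 78 (1980), 33--39.

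\bibitem[FS]{FS} C. Fefferman and E. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. 129 (1972), 137--193.

\bibitem[FP]{FP} J. Feneuil and B. Poggi, \emph{Generalized Carleson perturbations of elliptic operators and applications}, arXiv:2011.06574.

\bibitem[Ga]{Ga} J. Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.

\bibitem[GW]{GW} M. Gr\"uter and K.-O. Widman, \emph{The Green function for uniformly elliptic equations}, Manuscripta Math. 37 (1982), 303--342.

\bibitem[Ha]{Ha} T. Hara, \emph{Boundary Harnack principle for abstract supersolutions on uniform domains}, arXiv:2611.01586.

\bibitem[HKM]{HKM} J. Heinonen, T. Kilpel\"ainen and O. Martio, \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Oxford University Press, 1993.

\bibitem[HK]{HK} S. Hofmann and S. Kim, \emph{The Green function estimates for strongly elliptic systems of second order}, Manuscripta Math. 124 (2007), 139--172.

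\bibitem[HL]{HL} S. Hofmann and P. Le, \emph{BMO solvability and absolute continuity of harmonic measure}, J. Geom. Anal. 28 (2018), 3278--3299.

\bibitem[JK]{JK} D. Jerison and C. Kenig, \emph{Boundary behavior of harmonic functions in non-tangentially accessible domains}, Adv. Math. 46 (1982), 80--147.

\bibitem[JJ]{JJ} P. Jones and J.-L. Journ\'e, \emph{On weak convergence in $H^1(\R^d)$}, Proc. Amer. Math. Soc. 120 (1994), 137--138.

\bibitem[K]{K} C. Kenig, \emph{Harmonic Analysis Techniques for Second Order Elliptic Boundary Value Problems}, CBMS Regional Conference Series 83, Amer. Math. Soc., 1994.

\bibitem[Le]{Le} H. Leutwiler, \emph{Harmonic functions of bounded mean oscillation}, Math. Ann. 244 (1979), 167--183.

\bibitem[MZ]{MZ} S. Mayboroda and Z. Zhao, \emph{Square function estimates, the BMO Dirichlet problem, and absolute continuity of harmonic measure on lower-dimensional sets}, Anal. PDE 12 (2019), 1843--1890.

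\bibitem[MW]{MW} B. Muckenhoupt and R. Wheeden, \emph{Weighted bounded mean oscillation and the Hilbert transform}, Studia Math. 54 (1976), 221--237.

\bibitem[ST]{ST} J.-O. Str\"omberg and A. Torchinsky, \emph{Weighted Hardy Spaces}, Lecture Notes in Math. 1381, Springer, 1989.

\bibitem[Z]{Z} Z. Zhao, \emph{BMO solvability and the $A_\infty$ condition of the elliptic measure in uniform domains}, arXiv:1602.00717.

\end{thebibliography}

\end{document}
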